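\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\varphi}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Var}{Var}

\title{Left-convergence of Matroids and the Number of Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\newpage

\begin{abstract}
We introduce left-convergence for sequences of arbitrary matroids. In place of the neighborhood of an element, we sample its history in a bounded number of runs of the greedy algorithm with random weights. We prove that this notion is equivalent to the convergence of the ground state energies of random submodular models. Our main result is a counting lemma: for every matroid on $n$ elements, one such sampling procedure determines the number of bases up to a factor $e^{\eps n}$, where the procedure depends on $\eps$ only. The same holds for the Tutte polynomial at any point $x,y\ge1$. We also settle the corresponding question for the quotient-convergence of B\'erczi, Borb\'enyi, Lov\'asz and T\'oth. It determines the growth rate of the number of bases for Rayleigh matroids, but not for matroids in general.
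\end{abstract}

\section{Introduction}
\label{sec:intro}

A large graph can be studied by sampling small pieces of it, or by optimizing over its partitions into few classes. These approaches lead to left- and right-convergence, and the theorems connecting them are at the core of graph limit theory~\cite{BS,BCKL,BCLSV,LovBook}. Much of the value of the theory comes from counting results, which say that a global quantity can be read off from a sample of bounded size. A model example is the theorem of Lyons~\cite{Lyons}: along a locally convergent sequence of connected bounded-degree graphs, the logarithm of the number of spanning trees, divided by the number of vertices, converges.

For matroids, a general theory is available on the side of partitions. B\'erczi, Borb\'enyi, Lov\'asz and T\'oth~\cite{BBLT} defined quotient-convergence of rank functions and constructed limit objects for it. They also proved quotient-convergence for cycle matroids of locally-globally convergent graphs and for finite linear spaces~\cite{BBLT2,BBLT3}. On the side of sampling, there is the first order convergence of Kardo\v{s}, Kr\'al', Liebenau and Mach~\cite{KKLM}, which is based on small subsets. The difficulty is that an element of a matroid has no neighborhood. B\'erczi, Imolay and Schweitzer~\cite{BIS} describe this, together with the lack of an analogue of homomorphism densities, as a fundamental obstacle to adapting the methods of graph limits.

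The first parameter that one would like a limit theory of matroids to capture is the number of bases. It can be approximated in polynomial time by a Markov chain~\cite{ALOV}, but the number of steps grows with the matroid. Closer to our purpose is the work of Barvinok and Samorodnitsky~\cite{BaSa}, who estimate the logarithm of the size of a set family from the maximum weight of a member under independent random weights. For exponentially large families, this gives the logarithm up to a constant factor. For recent work on counting forests along convergent graph sequences, see~\cite{RC}.

\medskip

In this paper, we define \emph{left-convergence} of matroids. We run the greedy algorithm a bounded number of times, letting each element choose its next random weight from its own past, and then inspect the history of a random element. We show that left-convergence is equivalent to a form of right-convergence, namely the convergence of ground state energies in random external fields. We also show that it follows from Benjamini--Schramm convergence for graphs and for sparse integer matrices (Section~\ref{sec:left}). Our main theorem is that, for all $x,y\ge1$, the normalized logarithm of the Tutte polynomial $T_M(x,y)$ can be estimated by this kind of sampling, uniformly over all matroids (Section~\ref{sec:count}). For $x=y=1$, this extends the bounded-degree form of the theorem of Lyons to arbitrary matroids. We then turn to quotient-convergence. It implies convergence of the growth rate of the number of bases for Rayleigh matroids, and in particular for regular matroids (Section~\ref{sec:rayleigh}). In general it does not, even for towers (Section~\ref{sec:tower}). So the limit object of~\cite{BBLT} does not determine this growth rate, and quotient-convergence does not imply left-convergence.

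The counting lemma uses a theorem of Br\"and\'en and Huh~\cite{BH} and the stochastic control formula for Gaussian integrals~\cite{BD,Lehec}. The underlying diffusion is a form of Eldan's stochastic localization~\cite{Eldan}; the idea of using it to build local algorithms appears in the work of Nam, Sly and Zhang~\cite{NSZ}. For related factor of iid results, see~\cite{OAI}. Here the drift of the diffusion is itself a counting problem, and the main work is to compute it with the greedy algorithm. We do not know whether the phenomenon of Section~\ref{sec:tower} can occur for representable matroids.

\section{Left-convergence}
\label{sec:left}

Throughout, $M=(E,r)$ is a matroid with $n=|E|\ge1$ elements, closure operator $\cl$ and $b(M)$ bases. For $w\in\R^E$, we write $w(X)=\sum_{e\in X}w_e$, and $|w|$ is the Euclidean norm. We set $t_+=\max\{t,0\}$ and $t_-=(-t)_+$. The letter $g$, with or without indices, denotes a standard Gaussian vector in $\R^E$.

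If the weights $w_e$ are distinct, then there is a unique basis $B(w)$ of maximum weight, the \emph{greedy basis}. It consists of the elements that are not spanned by heavier ones. We use the standard fact that changing one weight changes $B(w)$ by at most one exchange.

\subsection{Greedy sampling}

A \emph{greedy scheme} of length $t$ is a list of Borel functions $\phi_i\colon(\R\times\{0,1\})^{i-1}\to\R$ for $i\in[t]$. To run it on $M$, take independent vectors $g^1,\dots,g^t$, and define recursively
\[
w^i_e=\phi_i(\sigma_{i-1}(e))+g^i_e,\qquad B_i=B(w^i),\qquad
\sigma_i(e)=\big(g^1_e,\one_{B_1}(e),\dots,g^i_e,\one_{B_i}(e)\big).
\]
We call $\sigma_t(e)$ the \emph{history} of $e$. A \emph{greedy statistic} is a matroid parameter of the form
\[
M\mapsto\frac1n\,\Ex\sum_{e\in E}h(\sigma_t(e)),
\]
where $h$ is a bounded Borel function. A sequence of matroids is \emph{left-convergent} if every greedy statistic converges along it. A parameter is \emph{estimable} if it is a limit of greedy statistics, uniformly over all matroids. Estimable parameters converge along left-convergent sequences.

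We will use the following observations without further mention. Since $B(w)$ is invariant under positive scaling, the noise $g^i$ may be multiplied by any positive constant. Rounds whose output is ignored provide the elements with independent random labels. Schemes can be concatenated, so estimable parameters form a linear space, closed under uniform limits. This space contains $r(E)/n$. Finally, by truncation, we still get an estimable parameter if $|h|$ is only bounded by an integrable function of $g^1_e,\dots,g^t_e$.

\subsection{Ground state energies}

A \emph{submodular model} consists of numbers $\alpha_i,\alpha_i^*\ge0$ for $i\in[k]$, and a random submodular function $c$ on the subsets of $[k]$ with integrable values. Given $M$, take independent copies $(c_e\colon e\in E)$ of $c$. The \emph{energy} of a \emph{configuration} $X=(X_1,\dots,X_k)$ of subsets of $E$ is
\begin{equation}\label{eq:energy}
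H(X)=\sum_{i=1}^k\big(\alpha_ir(X_i)+\alpha_i^*r(E\setminus X_i)\big)+\sum_{e\in E}c_e(\{i\colon e\in X_i\}).
\end{equation}
The \emph{ground state energy} is $\cE(M)=\frac1n\Ex\min_XH(X)$. This is a matroid analogue of the ground state energies of graphs in~\cite{BCLSV}.

\begin{thm}\label{thm:equiv}
A sequence of matroids is left-convergent if and only if the ground state energy of every submodular model converges along it.
\end{thm}

The two directions follow from the next two lemmas.

\begin{lem}\label{lem:energy}
Every ground state energy is estimable.
\end{lem}

\begin{proof}
Replacing $c$ by $0$ whenever $\max|c|$ is large, we may assume that $c$ is bounded. Below, $C$ denotes constants depending only on the model. The Lov\'asz extension~\cite{LovConv} of $H$ to $p=(p_1,\dots,p_k)\in([0,1]^E)^k$ is
\[
\widehat H(p)=\sum_i\Big(\alpha_i\max_Bp_i(B)+\alpha_i^*\max_B\,(\one-p_i)(B)\Big)+\sum_e\widehat c_e(p_{1,e},\dots,p_{k,e}),
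\]
where $B$ ranges over the bases. Each term is convex, and $\min\widehat H=\min H$. We minimize $\widehat H$ by $t$ steps of subgradient descent, starting from $p^0=0$.

Fix $\kappa>0$. Given $p^j$, run the greedy algorithm on the $2k$ weightings $p^j_i$ and $\one-p^j_i$, each with fresh noise $\kappa g$ added. Substitute the resulting bases for the maxima, and replace each $\widehat c_e$ by one of its affine pieces that is active at $p^j$. This gives an affine function $\ell_j\le\widehat H$ with $\Ex\ell_j(p^j)\ge\Ex\widehat H(p^j)-C\kappa n$. Let $p^{j+1}$ be the point of the cube nearest to $p^j-t^{-1/2}\nabla\ell_j$. If $q$ minimizes $\widehat H$, then
\[
|p^{j+1}-q|^2\le|p^j-q|^2-2t^{-1/2}\big(\ell_j(p^j)-\ell_j(q)\big)+Cn/t.
\]
Summing over $j$, we obtain
\[
\cE(M)-C\kappa\le\frac1{tn}\,\Ex\sum_{j=0}^{t-1}\ell_j(p^j)\le\cE(M)+Ct^{-1/2}.
\]
Apart from the greedy algorithm, all operations act on each element separately. Hence the middle expression is a greedy statistic.
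\end{proof}

\begin{lem}\label{lem:converse}
Every greedy statistic is a uniform limit of linear combinations of ground state energies.
\end{lem}

\begin{proof}
Fix a scheme, and put $\omega_e=(g^1_e,\dots,g^t_e)$. We use models in which $c_e$ is a bounded Borel function of $\omega_e$. A configuration is \emph{$\theta$-optimal} if its energy is at most $\min H+\theta n$. Let $S\subseteq E$ be a set defined in terms of $M$ and $\omega$. Call $S$ \emph{forced} if for every $\eps>0$ there are a model, an index $i$ and $\theta>0$ such that
\begin{equation}\label{eq:forced}
\Ex\max\{|X_i\triangle S|\colon X\text{ is $\theta$-optimal}\}\le\eps n\qquad\text{for every }M.
\end{equation}
In this case, the minimizers of both $H$ and $H+\theta|X_i|$ are $\theta$-optimal for $H$. So the difference of the two ground state energies, divided by $\theta$, is within $\eps$ of $\Ex|S|/n$. It therefore suffices to show that $\{e\colon\sigma_t(e)\in A\}$ is forced for every Borel set $A$.

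By adding models on disjoint sets of indices, we can approximate finitely many forced sets in the same model. We can also \emph{attach} a new set $Y$ with a term $H'(X,Y)$ of the form~\eqref{eq:energy}, by passing to $H+\kappa H'$ for a small $\kappa>0$. If $|H'|\le Cn$ and $(X,Y)$ is $\kappa^2$-optimal in the new model, then $X$ is $(\kappa^2+2C\kappa)$-optimal in the old one, and $Y$ minimizes $H'(X,\cdot)$ up to $\kappa n$. The terms
\[
\sum_{e\in Y}\big(\tfrac12-\one_A(\omega_e)\big),\qquad
\sum_{e\in Y}\big(\tfrac12-\one_{X_i}(e)-\one_{X_j}(e)\big),\qquad
\sum_{e\in Y}\big(\tfrac32-\one_{X_i}(e)-\one_{X_j}(e)\big)
\]
are submodular. Up to $2\kappa n$ elements, they make $Y$ equal to $\{e\colon\omega_e\in A\}$, to $X_i\cup X_j$ and to $X_i\cap X_j$, respectively. Consequently, if $B_1,\dots,B_{i-1}$ and their complements are forced, then so is every set defined by a Borel condition on $\omega_e$ and $\sigma_{i-1}(e)$. It remains to show that, under this assumption, $B_i$ and $E\setminus B_i$ are forced.

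Put $w=w^i$. Choose $a_0<\dots<a_L$ with consecutive differences $\eps$, such that $\Pb(w_e\notin(a_0,a_L])\le\eps$ for all $M$ and $e$. This is possible because $|w_e|$ is bounded by a fixed function of $\omega_e$. The sets $W_l=\{e\colon w_e>a_l\}$, their complements and the layers $D_l=W_{l-1}\setminus W_l$ are forced.

Let $\tau_e\in[-\infty,\infty]$ be the supremum of those $a$ for which $\{f\ne e\colon w_f>a\}$ spans $e$. The pair $(\tau_e,\sigma_{i-1}(e))$ is independent of $g^i_e$, so $\Pb(|w_e-\tau_e|\le\eps)\le\eps$. Call $e$ \emph{clear} if it lies in a layer and $|w_e-\tau_e|>\eps$. In expectation, at most $2\eps n$ elements are not clear. A clear element of $D_l$ either lies in $\cl(W_l)$ and not in $B_i$, or it is a coloop of $M|W_{l-1}$ and lies in $B_i$.

For $0<\eta<1$, consider
\[
J(Y)=r(Y)+2|W_l\setminus Y|-\eta|Y|.
\]
Suppose that $J(Y)\le\min J+\Delta$. Comparing $Y$ with $Y\cup\cl(W_l)$ and with $W_l$, and using $r(Y\cup W_l)\le r(Y)+|W_l\setminus Y|$, we get
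\[
|\cl(W_l)\setminus Y|\le\Delta/\eta,\qquad r(Y\cup W_l)-r(W_l)\le\eta n+\Delta.
\]
The second inequality bounds the number of coloops of $M|W_{l-1}$ in $Y\cap D_l$. Hence $Y$ agrees with $E\setminus B_i$ on all but $\eta n+2\Delta/\eta$ clear elements of $D_l$.

Attach a set $Y_l$ with the term $J$, in which $W_l$ is replaced by a set $X_j$ of the model approximating it. Then we may take $\Delta=\kappa n+4|X_j\triangle W_l|$, and this can be made smaller than $\eta^2n$ in the sense of~\eqref{eq:forced}. Take $\eta=\eps/L$, and attach intersections and unions to form $\bigcup_l(Y_l\cap D_l)$. The resulting set approximates $E\setminus B_i$ with error $O(\eps)n$. So $E\setminus B_i$ is forced.

For $B_i$ we argue in the same way, attaching sets $Y'_l$ with the terms
\[
J(E\setminus Y'_l)=r(E\setminus Y'_l)+2|Y'_l\setminus(E\setminus W_l)|-\eta|E\setminus Y'_l|.
\]
Here we replace $E\setminus W_l$ by a set of the model, so these terms are again of the form~\eqref{eq:energy}.
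\end{proof}

\begin{cor}
Every sequence of matroids has a left-convergent subsequence. Left-convergence is preserved by duality. It is also preserved if each matroid is replaced by one on the same ground set whose rank function differs by $o(n)$.
\end{cor}

\begin{proof}
Every ground state energy is a bounded parameter. It is a uniform limit of ground state energies of models with finitely many rational data, and there are countably many of these. Moreover, changing $r$ by at most $\eps n$ changes it by $O(\eps)$. Theorem~\ref{thm:equiv} now gives the first and last statements. The second holds because the greedy basis of the dual matroid is $E\setminus B(-w)$.
\end{proof}

\subsection{Graphs and sparse matrices}

We view a matrix as a bipartite graph on its rows and columns, with edges labeled by the nonzero entries. A sequence of matrices is \emph{locally convergent} if, for every radius, the distribution of the ball around a uniformly random column converges.

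\begin{thm}\label{thm:sparse}
Consider a locally convergent sequence of integer matrices in which the absolute values in each row and column sum to at most $D$. Then their column matroids over $\mathbb{Q}$ are left-convergent. The same holds for the cycle matroids of a locally convergent sequence of bounded-degree graphs without isolated vertices.
\end{thm}

\begin{proof}
We use an integrality argument in the style of L\"uck~\cite{Luck}. Let $A$ be such a matrix, with columns $a_e$, and put $\Delta=D^2+1$. Fix distinct weights with greedy basis $B$, and let $0<s<1$. Let $d_e$ be the squared distance of $(a_e,\sqrt s\,\one_e)$ from the span of the corresponding vectors of the heavier columns. If $A_e$ is the matrix of the heavier columns, then
\[
d_e=s+s\,a_e^{\sf T}(sI+A_eA_e^{\sf T})^{-1}a_e\in[s,\Delta].
\]
The operator norm of $A$ is at most $D$, and its entries are integers. Hence
\[
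\prod_{e\in E}d_e=\det(sI+A^{\sf T}A)\le s^{n-|B|}\Delta^{|B|},\qquad
\prod_{e\in B}d_e\ge\det(A_B^{\sf T}A_B)\ge1.
\]
So both $\prod_{e\notin B}(d_e/s)$ and $\prod_{e\in B}(\Delta/d_e)$ are at most $\Delta^n$, and all their factors are at least $1$. With at most $6n\log\Delta/\log(1/s)$ exceptions, we therefore have $d_e\le s^{2/3}$ for $e\notin B$ and $d_e\ge s^{1/3}$ for $e\in B$. Now approximate $1/(s+z)$ uniformly on $[0,D^2]$ by a polynomial. For every $\eps>0$, this gives a rule that decides whether $e\in B$ from a weighted ball of bounded radius around $e$, and errs on at most $\eps n$ elements for every weighting.

Run a scheme of length $t$ with this rule in place of the greedy algorithm. If $k$ elements have a wrong history before a round, then at most $3k+\eps n$ have one afterwards. Thus the statistic changes by $O(3^t\eps)$. The modified statistic depends only on the distribution of balls of a fixed radius, so it converges.

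For graphs, use a signed incidence matrix. The rule does not depend on the orientation of the edges.
\end{proof}

\section{The counting lemma}
\label{sec:count}

Recall that the Tutte polynomial of $M$ is
\[
T_M(x,y)=\sum_{X\subseteq E}(x-1)^{r(E)-r(X)}(y-1)^{|X|-r(X)}.
\]
The values $T_M(1,1)$, $T_M(2,1)$ and $T_M(1,2)$ count bases, independent sets and spanning sets. In this section we prove our main result.

\begin{thm}\label{thm:count}
For all real $x,y\ge1$, the parameter $\frac1n\log T_M(x,y)$ is estimable. In particular, $\frac1n\log b(M)$ converges along every left-convergent sequence of matroids.
\end{thm}

By averaging independent runs of a scheme, we get the following finite statement. For every $\eps>0$ there is a $t$ such that $t$ calls to the greedy algorithm determine the number of bases of any matroid within a factor $e^{\eps n}$, with probability at least $1-\eps$.

We first express $T_M(x,y)$ as a Gaussian integral (Section~\ref{sec:gauss}). The main case is $(x-1)(y-1)\le1$. There we bound the Hessian of the logarithm of the integral (Section~\ref{sec:hess}), and then compute its gradient recursively (Section~\ref{sec:rec}). The remaining case reduces to Lemma~\ref{lem:energy} (Section~\ref{sec:ferro}).

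\subsection{A Gaussian representation}
\label{sec:gauss}

The polynomial $T_M$ has nonnegative coefficients and degree at most $n$. Hence $T_M(x,y)\le T_M(\lambda x,\lambda y)\le\lambda^nT_M(x,y)$ for $\lambda\ge1$, and we may assume that $x,y>1$. Put $a=\log(x-1)$ and $a^*=\log(y-1)$, and define
\begin{gather*}
v(X)=a\big(r(E)-r(X)\big)+a^*\big(|X|-r(X)\big),\qquad f(w)=\max_{X\subseteq E}\big(w(X)+v(X)\big),\\
F_s(z)=\log\Ex\exp f(z+\sqrt s\,g).
\end{gather*}
For almost every $w$, the maximum is attained by a unique set $X(w)$, and $\nabla f(w)=\one_{X(w)}$. For $s>0$, the function $F_s$ is smooth and convex, and its gradient $m_s$ takes values in $[0,1]^E$.

\begin{lem}\label{lem:gauss}
As $\tau\to\infty$, we have $\frac1nF_\tau(-\frac\tau2\one)\to\frac1n\log T_M(x,y)$ uniformly in $M$.
\end{lem}

\begin{proof}
Let $w=-\frac\tau2\one+\sqrt\tau g$. Weighting the law of $w$ by $e^{w(X)}$ translates it by $\tau\one_X$. Hence
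\[
\Ex e^{f(w)}=\sum_Xe^{v(X)}\,\Pb\big(X(w+\tau\one_X)=X\big),
\]
whereas $T_M(x,y)=\sum_Xe^{v(X)}$. Adding an element changes $v$ by at most $C=\max\{|a|,|a^*|\}$. So $X$ is optimal whenever the weights exceed $C$ on $X$ and are below $-C$ elsewhere. Each of the probabilities is therefore at least $\Pb(\sqrt\tau g_e<\tau/2-C)^n$.
\end{proof}

From now on $\tau$ is fixed, and constants may depend on it. We let $\delta=\tau/K\le1$ for a large integer $K$. For a random vector $Z\in\R^E$, put $\|Z\|=(\Ex|Z|^2/n)^{1/2}$. Then $|\Ex F_s(Z)-\Ex F_s(Z')|\le n\|Z-Z'\|$. For $u\in[0,1]^E$ and a function $G$ on $\R^E$, write
\[
S^uG(z)=\Ex\,G(z+\delta u+\sqrt\delta g)-\delta|u|^2/2.
\]
Since $e^{F_{s+\delta}(z)}=\Ex e^{F_s(z+\sqrt\delta g)}$, translating $g$ and applying Jensen's inequality gives
\begin{equation}\label{eq:jensen}
F_{s+\delta}\ge S^uF_s.
\end{equation}

We also need the optimally controlled process~\cite{BD,Lehec}. Given $s$ and $z$, let $W$ be a Brownian motion in $\R^E$, and for $0\le t<s$ let
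\[
dZ_t=u_t\,dt+dW_t,\qquad u_t=m_{s-t}(Z_t),\qquad Z_0=z.
\]
We have $\partial_sF_s=\frac12\Delta F_s+\frac12|m_s|^2$. By It\^o's formula, $u_t$ is a bounded martingale, and
\begin{equation}\label{eq:control}
F_s(z)=\Ex\Big[F_{s-t}(Z_t)-\frac12\int_0^t|u_{t'}|^2\,dt'\Big].
\end{equation}
Both statements extend to $t=s$ by taking limits.

\subsection{A bound on the Hessian}
\label{sec:hess}

In this subsection and the next, we assume that $a+a^*\le0$. We use the following standard facts about $M^\natural$-concave setfunctions; see~\cite[Chapters 6 and 9]{Murota} and~\cite{Murota2}. Matroid rank functions are $M^\natural$-concave. The class is closed under nonnegative scaling and under adding modular functions, so it contains $v$. It is also closed under \emph{induction} through a bipartite graph between $P$ and $E$ with edge weights. The induced function assigns to $S\subseteq P$ the maximum of $v(X)$ plus the weight of $\mu$, over all $X\subseteq E$ and all perfect matchings $\mu$ between $X$ and a subset of $S$.

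\begin{thm}[Br\"and\'en and Huh]\label{thm:BH}
If $\psi\colon2^P\to\R$ is $M^\natural$-concave, then $\sum_Se^{\psi(S)}\prod_{p\in S}\lambda_p$ is a log-concave function of $\lambda\in(0,\infty)^P$.
\end{thm}

More precisely, \cite[Theorems 2.30 and 3.14]{BH} give log-concavity when each term is multiplied by $\lambda_0^{d-|S|}/(d-|S|)!$, for any $d\ge|P|$. To obtain the form above, put $\lambda_0=d$, multiply by $d!/d^d$ and let $d\to\infty$.

For a family $G=(G_e\colon e\in E)$ of distribution functions, let $\Psi(G)=\log\Ex e^{f(w)}$, where the $w_e$ are independent with distributions $G_e$.

\begin{lem}\label{lem:concave}
Let $G^+_e$ and $G^-_e$ be Gaussian distribution functions, and let $G^0_e=(G^+_eG^-_e)^{1/2}$. Then $\Psi(G^+)+\Psi(G^-)\le2\Psi(G^0)$.
\end{lem}

\begin{proof}
Let $\Gamma\subset\R$ be finite, and let $P=E\times\Gamma\times[L]$. For $S\subseteq P$, let $w^S_e$ be the largest $\gamma$ such that $S$ contains a triple $(e,\gamma,j)$, or $-\infty$ if there is none. The function $S\mapsto f(w^S)$ is induced from $v$, so Theorem~\ref{thm:BH} applies to it.

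Give $(e,\gamma,j)$ the variable $\lambda_{e,\gamma}/L$. The polynomial then equals $\prod_{e,\gamma}(1+\lambda_{e,\gamma}/L)^L$ times $\Ex e^{f(w^S)}$, where $S$ contains the triples independently, with odds $\lambda_{e,\gamma}/L$. As $L\to\infty$, the logarithm of the first factor tends to a linear function of $\lambda$. The vector $w^S$ tends in law to a vector with independent coordinates in $\Gamma\cup\{-\infty\}$ satisfying
\[
\log\Pb(w_e<\gamma)=-\sum_{\gamma'\ge\gamma}\lambda_{e,\gamma'}\qquad(\gamma\in\Gamma).
\]
So for such vectors, $\Psi$ is a concave function of the numbers $\log\Pb(w_e<\gamma)$. This proves the inequality for the weights rounded down to $\Gamma\cup\{-\infty\}$. Now let $\Gamma$ increase to a dense set and use monotone convergence.
\end{proof}

\begin{lem}\label{lem:hess}
There is a constant $C_0$, independent of $M$, such that $m_s$ is $(C_0/\sqrt s)$-Lipschitz for $0<s\le\tau$.
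\end{lem}

\begin{proof}
Let $\mathcal N$ be the standard normal distribution function. The function $-(\log\mathcal N)''(t)$ takes values in $(0,1)$, and it is $O(e^{-t^2/4})$ for $t\ge0$. Also, $\mathcal N(t)\le e^{-t^2/2}$ for $t\le0$. It follows that
\begin{equation}\label{eq:normal}
0\le\mathcal N(t)-\big(\mathcal N(t-\theta)\mathcal N(t+\theta)\big)^{1/2}\le C\theta^2e^{-t^2/8}\qquad(|\theta|\le1).
\end{equation}
Let $G_e$ and $G_e^\pm$ be Gaussian with variance $s$ and means $z_e$ and $z_e\pm h_e$, where $|h_e|\le\sqrt s$. Define $G^0$ as in Lemma~\ref{lem:concave}.

We change $G$ into $G^0$ one coordinate at a time. When the other coordinates are fixed, $f(w)$ is a constant plus $(w_e-c)_+$ for some $c\in\R$. Under $G_e$, the expectation of $e^{(w_e-c)_+}$ is at least $e^{z_e-c}$. Passing to $G^0_e$ increases it by $\int_c^\infty e^{\gamma-c}(G_e-G^0_e)(\gamma)\,d\gamma$. By~\eqref{eq:normal}, the relative increase is at most
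\[
\int_\R e^{\gamma-z_e}(G_e-G_e^0)(\gamma)\,d\gamma\le C\,\frac{h_e^2}{s}\,\sqrt s\int_\R e^{\sqrt s\,t-t^2/8}\,dt\le\frac{C'h_e^2}{\sqrt s}.
\]
Hence $\Psi(G^0)\le\Psi(G)+C'|h|^2/\sqrt s$. Lemma~\ref{lem:concave} now gives
\[
F_s(z+h)+F_s(z-h)-2F_s(z)\le2C'|h|^2/\sqrt s.
\]
Since $F_s$ is convex, this proves the lemma.
\end{proof}

\subsection{Computing the gradient}
\label{sec:rec}

What matters in Lemma~\ref{lem:hess} is that the bound is integrable at $s=0$. This allows us to start a recursion near $s=0$, where the gradient is given by the greedy algorithm.

Indeed, $a+a^*\le0$ implies $v(X)=\max_B(a|B\setminus X|+a^*|X\setminus B|)$, with $B$ ranging over the bases. Let $[t]$ denote, for the moment, the point of the interval $[a,-a^*]$ nearest to the real number $t$. Maximizing over $X$ first and over $B$ second, we get for almost every $w$
\begin{equation}\label{eq:f}
f(w)=\sum_{e\in E}(w_e+a^*)_++\sum_{e\in B(w)}[w_e],\qquad
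X(w)=\{e\in B(w)\colon w_e>a\}\cup\{e\colon w_e>-a^*\}.
\end{equation}

\begin{lem}\label{lem:step}
Put $\Lambda_j=C_0/\sqrt{j\delta}$. For every $z\in\R^E$, we have
\begin{equation}\label{eq:base}
0\le F_\delta(z)-S^0f(z)\le\delta n/2,\qquad
\big\|m_\delta(z)-\Ex\one_{X(z+\sqrt\delta g)}\big\|^2\le C_0\sqrt\delta.
\end{equation}
If $s=j\delta$ with $1\le j<K$, and $u=m_s(z)$, then
\begin{equation}\label{eq:step}
|F_{s+\delta}(z)-S^uF_s(z)|\le4\Lambda_j\delta^{3/2}n,\qquad
\big\|m_{s+\delta}(z)-\Ex\,m_s(z+\delta u+\sqrt\delta g)\big\|\le2\Lambda_j^2\delta^{3/2}.
\end{equation}
\end{lem}

\begin{proof}
The first part of~\eqref{eq:base} follows from Jensen's inequality and Gaussian concentration, since $f$ is $\sqrt n$-Lipschitz. Let $d=\nabla S^0f(z)-m_\delta(z)$. Evaluate $S^0f\le F_\delta$ at $z+d/\Lambda_1$, using convexity on the left and Lemma~\ref{lem:hess} on the right. This gives $|d|^2/(2\Lambda_1)\le F_\delta(z)-S^0f(z)\le\delta n/2$, which is the second part.

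For~\eqref{eq:step}, consider the controlled process with horizon $s+\delta$. We have $\|Z_\delta-z\|\le2\sqrt\delta$, and hence $\|u_\delta-u\|\le2\Lambda_j\sqrt\delta$. As $u_t$ is a martingale, the same bound holds for $\|u_t-u\|$ for all $t\le\delta$. Therefore
\[
\|Z_\delta-(z+\delta u+W_\delta)\|\le2\Lambda_j\delta^{3/2}.
\]
The first estimate now follows from~\eqref{eq:control}, and the second from $m_{s+\delta}(z)=\Ex\,m_s(Z_\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count} when $a+a^*\le0$]
Let $N=\lceil\delta^{-4}\rceil$. Define random maps $\widehat m_j\colon\R^E\to[0,1]^E$ by
\[
\widehat m_1(z)=\frac1N\sum_{i=1}^N\one_{X(z+\sqrt\delta g_i)},\qquad
\widehat m_{j+1}(z)=\frac1N\sum_{i=1}^N\widehat m_j\big(z+\delta\widehat m_j(z)+\sqrt\delta g_i\big),
\]
where every call uses fresh randomness. Let $\eps_j$ be the supremum of $\|\widehat m_j(z)-m_{j\delta}(z)\|$ over all $M$ and $z$. In the second formula, replace first the outer and then the inner occurrence of $\widehat m_j$ by $m_{j\delta}$, and then replace the average by its expectation. Lemmas~\ref{lem:hess} and~\ref{lem:step} give
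\[
\eps_1=O(\delta^{1/4}),\qquad\eps_{j+1}\le(1+\delta\Lambda_j)\eps_j+N^{-1/2}+2\Lambda_j^2\delta^{3/2}.
\]
We have $\sum_{j<K}\delta\Lambda_j\le2C_0\sqrt\tau$ and $\sum_{j<K}\Lambda_j^2\delta^{3/2}=O(\sqrt\delta\log K)$. Hence $\eps_j=O(\delta^{1/4})$ for all $j\le K$.

Now put $z_K=-\frac\tau2\one$. For $j=K-1,\dots,0$, let $z_j=z_{j+1}+\delta\widehat u_j+\sqrt\delta g$ with a fresh $g$, where $\widehat u_j=\widehat m_j(z_{j+1})$ for $j\ge1$ and $\widehat u_0=0$. Replacing $u$ by $u'$ changes $S^uF_s$ by at most $2\delta n\|u-u'\|$. Summing the estimates of Lemma~\ref{lem:step} over $j$, we get
\[
F_\tau(z_K)=\Ex\Big[f(z_0)-\frac\delta2\sum_{j<K}|\widehat u_j|^2\Big]+O(\delta^{1/4})\,n.
\]
By~\eqref{eq:f}, the whole computation consists of coordinatewise operations and a bounded number of runs of the greedy algorithm, each with fresh Gaussian noise. The expression in brackets is a sum over $e$ of a function of the history of $e$, growing at most linearly in the Gaussians. So $F_\tau(z_K)/n$ is estimable, and Lemma~\ref{lem:gauss} completes the proof.
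\end{proof}

\subsection{The ferromagnetic case}
\label{sec:ferro}

\begin{proof}[Proof of Theorem~\ref{thm:count} when $a+a^*>0$]
Put $V_0=f$ and $V_{j+1}(z)=\max_{u\in[0,1]^E}S^uV_j(z)$. By~\eqref{eq:jensen}, $V_K\le F_\tau$. For the converse, take~\eqref{eq:control} with $s=t=\tau$, and replace $u_t$ by $u_{\delta\lfloor t/\delta\rfloor}$. Since $u_t$ is a martingale in $[0,1]^E$, this does not increase the expected integral. By orthogonality of the increments, it moves $Z_\tau$ by at most $\sqrt{\tau\delta}$ in the norm $\|\cdot\|$. The modified expectation is at most $V_K(z)$, by backward induction. Thus
\[
0\le F_\tau-V_K\le\sqrt{\tau\delta}\,n.
\]

Next we replace the expectations by averages. Take a rooted tree of depth $K$ in which every inner node has $L$ children, with independent vectors $g_\mu$ at the non-root nodes. Put $\widehat V_\ell=f$ for each leaf $\ell$, and for an inner node $\nu$ put
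\[
\widehat V_\nu(z)=\max_{u\in[0,1]^E}\Big[\frac1L\sum_{\mu\text{ child of }\nu}\widehat V_\mu(z+\delta u+\sqrt\delta g_\mu)-\frac\delta2|u|^2\Big].
\]
For fixed $u$, the partial derivatives of the bracket in the Gaussians $d$ levels below $\nu$ lie in $[0,\sqrt\delta L^{-d}]$. So the bracket is a $\sqrt{\tau n/L}$-Lipschitz function of all the Gaussians. Restricting the coordinates of $u$ to multiples of $1/q$ changes the maximum by at most $2\delta n/q$. By Gaussian concentration and a union bound, exchanging the maximum with the expectation therefore costs at most
\[
2\delta n/q+n\sqrt{2\tau\log(q+1)/L}.
\]
By induction on the depth, $\frac1n\Ex\widehat V_{\rm root}(z)\to\frac1nV_K(z)$ as $L\to\infty$, uniformly in $M$ and $z$.

Finally, let $z=-\frac\tau2\one$. At each leaf $\ell$, write $f$ as a maximum over a set $X_\ell$, and maximize over the vectors $u$ first. We get
\[
\widehat V_{\rm root}(z)=\max_{(X_\ell)}\Big[L^{-K}\sum_\ell\big(v(X_\ell)+w_\ell(X_\ell)\big)+\frac\delta2\sum_{\nu\text{ inner}}L^{-{\rm depth}(\nu)}|\bar x_\nu|^2\Big].
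\]
Here $w_\ell$ is $z$ plus the sum of $\sqrt\delta g_\mu$ along the path to $\ell$, and $\bar x_\nu$ is the average of $\one_{X_\ell}$ over the leaves below $\nu$. The square of a nonnegative linear combination of indicators is supermodular, and the coefficient of $r(X)$ in $v(X)$ is $-(a+a^*)<0$. So the bracket equals $a\,r(E)$ minus an energy of the form~\eqref{eq:energy}. Lemmas~\ref{lem:energy} and~\ref{lem:gauss} complete the proof.
\end{proof}

\section{Quotient-convergence of Rayleigh matroids}
\label{sec:rayleigh}

We recall some definitions from~\cite{BBLT}. Let $\rho_M=r/n$. Its \emph{$k$-quotients} are the setfunctions $\rho_M\circ P^{-1}$ on $[k]$, where $P\colon E\to[k]$ is any map; they form a set $Q_k(\rho_M)$. A sequence of matroids is \emph{quotient-convergent} if, for each $k$, these sets form a Cauchy sequence in the Hausdorff distance. We use the maximum norm on setfunctions.

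A matroid is \emph{Rayleigh} if, for every $w\in\R^E$, any two distinct elements are nonpositively correlated in a random basis chosen with probability proportional to $e^{w(B)}$. This class contains the regular matroids, and it is closed under minors and direct sums~\cite{CW}.

\begin{thm}\label{thm:rayleigh}
For every $\eps>0$ there are $k\in\N$ and $\eta>0$ with the following property. Let $M$ be any matroid on $n$ elements, and let $M'$ be a Rayleigh matroid on $n'$ elements. If every member of $Q_k(\rho_M)$ is within $\eta$ of a member of $Q_k(\rho_{M'})$, then
\[
\frac{\log b(M')}{n'}\ge\frac{\log b(M)}n-\eps.
\]
In particular, $\frac1n\log b(M)$ converges along every quotient-convergent sequence of Rayleigh matroids.
\end{thm}

\begin{proof}
It suffices to obtain an error $O(\eps)$ for $\eps\le1$. We use Section~\ref{sec:count} with $x=y=1+\eps$. Choose $\tau$ so that $F_\tau(-\frac\tau2\one)\ge\log b(M)-\eps n$ for all $M$, and let $\delta=\tau/K$ be small.

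We first encode the controlled process of $M$ in a bounded quotient. Let $\xi_1,\dots,\xi_\ell$ be independent copies of a random variable that takes finitely many values and is within $\delta^2$ of $N(0,\delta)$ in the $L^1$-Wasserstein distance. Choose $\ell$ so large that their empirical distribution is within $2\delta^2$ of $N(0,\delta)$ in expectation. For $P\colon E\to[\ell]$, put $\xi^P=(\xi_{P(e)}\colon e\in E)$. If $P$ is uniformly random, then given $\xi$, the coordinates of $\xi^P$ are independent samples from the empirical distribution. So for every $s$ and $z$ there is a fixed $P$ with
\[
\Ex F_s(z+\xi^P)\ge\Ex F_s(z+\sqrt\delta g)-2\delta^2n.
\]
Put $z_K=-\frac\tau2\one$ and $z_j=z_{j+1}+\delta u_j+\xi^{P_j}$, with a fresh $\xi$ in each step. Here $u_j$ is $m_{j\delta}(z_{j+1})$ rounded down to $(\delta\Z)^E$ for $j\ge1$, and $u_0=0$. The map $P_j$ is chosen as above for $s=j\delta$ and $z=z_{j+1}+\delta u_j$. By Lemma~\ref{lem:step}, the errors add up to $O(\sqrt\delta)n$. So for small $\delta$,
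\begin{equation}\label{eq:strategy}
\log b(M)\le\Ex\Big[f(z_0)-\frac\delta2\sum_j|u_j|^2\Big]+2\eps n.
\end{equation}
The process has boundedly many outcomes. In each of them, $z_j$, $u_j$ and $P_j$ take values in a fixed finite set. Hence all of them are constant on the classes of one partition $E_1,\dots,E_{k'}$ of $E$ into nonempty sets, where $k'\le k=k(\eps)$.

By assumption, $M'$ has a partition into $k'$ classes whose quotient is within $\eta$ of this one. Take the direct sum of $t$ copies of $M'$, where $N=tn'\ge1/\eta$, with the induced partition. In each class, keep only a maximal independent subset. This preserves the rank of every union of classes, and the $i$th class now has at most $N(|E_i|/n+\eta)$ elements. If it has fewer than $N|E_i|/n$, add loops until it has at least this many. We obtain a Rayleigh matroid $M''$ with $b(M'')\le b(M')^t$. For small $\eta$, it has $n''\le2N$ elements.

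Transfer $z_j$, $u_j$ and $P_j$ to $M''$ class by class. By~\eqref{eq:f},
\[
f(w)=\sum_e(w_e+a^*)_++a\,r(E)+\int_a^{-a^*}r(\{e\colon w_e>\gamma\})\,d\gamma.
\]
So the expectation in~\eqref{eq:strategy} is a linear function, with bounded coefficients, of the sizes of the classes and the ranks of their unions. For small $\eta$, its value in $M''$ is therefore at least $N(\frac1n\log b(M)-3\eps)$.

It remains to bound this value from above. Summing over the bases of $M''$, put
\[
\Phi(z)=\log\sum_B\prod_{e\in B}(\eps+e^{z_e})\prod_{e\notin B}(1+\eps e^{z_e}),\qquad\Phi_s(z)=\Phi\big(z+\tfrac s2\one\big).
\]
Then $\Phi_0$ is at least the function $f$ of $M''$, and $\nabla\Phi$ has entries in $[0,1]$. Since $e^\Phi$ is affine in each $e^{z_e}$, we have $e^{\Phi_{s+\delta}(z)}=\Ex e^{\Phi_s(z+\sqrt\delta g)}$. So~\eqref{eq:jensen} holds for $\Phi_s$ as well.

The ratio $(\eps+e^{z_e})/(1+\eps e^{z_e})$ is increasing in $z_e$. Thus the Rayleigh property gives $\partial_e\partial_{e'}\Phi\le0$ for $e\ne e'$. By Lorentz's rearrangement inequality~\cite{Lorentz}, the expectation of such a function does not increase when some independent, identically distributed increments are replaced by a single common one. Applying this to each class of a map $P$, we get
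\[
\Phi_{s+\delta}(z)\ge\Ex\,\Phi_s(z+\delta u+\xi^P)-\delta|u|^2/2-\delta^2n''.
\]
Iterating, the value of the transferred process is at most
\[
\Phi(0)+\tau\delta n''=\log b(M'')+n''\log(1+\eps)+\tau\delta n''.
\]
Dividing by $N$ and taking $\tau\delta\le\eps$ gives the theorem.
\end{proof}

\section{A tower with an oscillating number of bases}
\label{sec:tower}

A sequence of setfunctions is a \emph{tower} if each member is a quotient of the next. Towers are quotient-convergent~\cite{BBLT}. We show that the Rayleigh assumption in Theorem~\ref{thm:rayleigh} cannot be dropped.

\begin{thm}\label{thm:tower}
There is a sequence of matroids whose normalized rank functions form a tower, but along which $\frac1n\log b(M)$ does not converge. Consequently, quotient-convergence does not imply left-convergence.
\end{thm}

We place copies of a gadget at the leaves of a binary tree of depth $j$, and perturb their direct sum. For certain levels of the tree, the perturbation lowers the rank of sets that look like typical independent sets sampled at that level. The number of independent sets then drops whenever $j$ is one of these levels. Lowering a rank function near far-apart sets is an idea of Balcan and Harvey~\cite{BaHa}. The notation of this section is independent of that of Section~\ref{sec:count}.

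We will use the following well-known fact. If $f_1,\dots,f_k$ are submodular and $f_i-f_j$ is increasing for $i<j$, then $\min_if_i$ is submodular. Indeed, $f_i(X)+f_j(Y)\ge f_i(X\cap Y)+f_j(X\cup Y)$ for $i\le j$.

\subsection{The gadget}

Let $\fg$ be a setfunction on a finite set $J$ with $\fg(\emptyset)=0$. For $z\in\R^J$, put
\[
D(z)=\max_{A\subseteq J}\big(z(A)-\fg(A)\big)\ge0.
\]
Let $A(z)$ be a maximizer, with ties broken in a fixed way. Let ${\rm gap}(z)$ be the difference between $D(z)$ and the best value of any other set; it is positive almost everywhere. Let $\nu$ be the probability measure with density proportional to $e^{-D(z)-|z|^2/2}$. We call $\fg$ \emph{strictly submodular} if all its second differences in two distinct elements are negative.

\begin{lem}\label{lem:gadget}
There are a rational-valued, strictly submodular $\fg$ and increasing functions $U,V\colon2^J\to\{0,1\}$ such that $U(A(z))$ and $V(A(z))$ have negative covariance under $\nu$.
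\end{lem}

\begin{proof}
Let $\mu$ be the distribution on $\R$ with density proportional to $e^{-t_+-t^2/2}$. Put $p=\mu(t>0)$ and $d=\int t_-\,d\mu$. Let $J$ be the disjoint union of two $k$-element sets $J_1$ and $J_2$, and put $R=\lfloor2kd\rfloor$. Define $\fg(J)=-R$, and $\fg(A)=0$ for all other $A$. This function is submodular, and
\[
D(z)=\sum_e(z_e)_++\Big(R-\sum_e(z_e)_-\Big)_+.
\]
On the event $\Omega=\{\sum_e(z_e)_->R\}$, we have $A(z)=\{e\colon z_e>0\}$ almost surely. By the central limit theorem, the total variation distance between $\nu$ and $\mu^J(\,\cdot\mid\Omega)$ tends to $0$ as $k\to\infty$.

Let $U(A)=1$ if $|A\cap J_1|>pk$, and $V(A)=1$ if $|A\cap J_2|>pk$; otherwise let them be $0$. Under $\mu^J$, consider the numbers of positive coordinates in $J_1$ and in $J_2$, and the sum $\sum_e(z_e)_-$. After centering and scaling, they converge to a centered Gaussian vector. Its first two coordinates are independent, and each is negatively correlated with the third. Let $s_1,s_2,s_3$ be the signs of the coordinates. By independence and central symmetry,
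\[
\Ex[s_1s_2\mid s_3=1]=\Ex s_1s_2+\Ex s_1s_2s_3=0,\qquad\Ex[s_i\mid s_3=1]=\Ex s_is_3<0\quad(i=1,2).
\]
So the covariance is negative for large $k$. Finally, subtract $\eta|A|^2$ from $\fg(A)$ for a small rational $\eta>0$. This makes $\fg$ strictly submodular, and the covariance stays negative by dominated convergence.
\end{proof}

Fix such a gadget, and let $-\gamma$ be the covariance. Put $\overline D=\Ex_\nu D>0$. Choose a rational $\kappa\in(0,\gamma/4]$, and put $m=\lceil\kappa^{-2}\rceil$ and $\Lambda=16m$. Choose a rational $a$ such that
\begin{equation}\label{eq:a}
4m\,\big|\Ex_\nu[U(A(z))+V(A(z))]-a\big|<\gamma/20.
\end{equation}

\subsection{Detecting the level}

Let $T_j=\{0,1\}^j$ and $u,v\in\{0,1\}^{T_j}$. For $1\le i\le j$ and $s\in T_i$, let $\bar u_s$ and $\bar v_s$ be the averages of $u$ and $v$ over the strings with prefix $s$. Let $s'$ be $s$ with its last bit flipped. Define
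\[
\lambda=\avg_{t\in T_j}(u_t+v_t)-a,\qquad
\beta_i=\avg_{s\in T_i}(\bar u_s+\bar v_{s'}-1)_+-\avg_{t\in T_j}u_tv_t-\kappa,
\]
and
\[
\Theta_j(u,v)=2^j\Big(4m|\lambda|+\sum_{\substack{i\le j\\ i\text{ a power of }2}}(\beta_i-|\lambda|)_+\Big).
\]
The average of $u_tv_t$ over the strings with prefix $s$ is at least $(\bar u_s+\bar v_s-1)_+$. Together with the orthogonality of martingale differences, this gives
\begin{equation}\label{eq:levels}
\beta_i\le\avg_{s\in T_i}|\bar v_s-\bar v_{s'}|-\kappa,\qquad
\sum_{i\le l}\,\avg_{s\in T_i}(\bar v_s-\bar v_{s'})^2=4\Var(\bar v_s\colon s\in T_l)\le1.
\end{equation}
Hence at most $m$ of the numbers $\beta_i$ are positive, however large $j$ is. This is what allows us to use infinitely many levels.

\begin{lem}\label{lem:theta}
The functions $\Theta_j$ have the following properties.
\begin{enumerate}
\item[(a)] $0\le\Theta_j\le\Lambda2^j$, and changing $(u_t,v_t)$ for a single $t$ changes $\Theta_j$ by at most $\Lambda$.
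\item[(b)] The second difference of $\Theta_j$ in two variables belonging to different strings is nonnegative.
\item[(c)] $\Theta_{j+1}$ is invariant under flipping the last bit of all strings, and it equals $2\Theta_j$ on pairs $(u,v)$ that do not depend on this bit.
\end{enumerate}
\end{lem}

\begin{proof}
Raising one variable increases $2^j\lambda$ by $1$ and changes each $2^j\beta_i$ by at most $1$. Also, $|\lambda|\le3$ and $\beta_i\le1$. Since at most $m$ terms of the sum are nonzero at any point, (a) follows.

For (b), restrict to the two-dimensional face in question. Each $\beta_i$ is supermodular on it, because $\sum_tu_tv_t$ is modular there. Let $I$ be the set of powers of two $i\le j$ such that $\beta_i>0$ at some corner. Then $|I|\le4m$, and on this face
\[
2^{-j}\Theta_j=(4m-|I|)\max\{\lambda,-\lambda\}+\sum_{i\in I}\max\{\lambda,\beta_i,-\lambda\}.
\]
The functions $\lambda\pm\beta_i$ are increasing. So every term is supermodular, by the fact on minima above.

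In (c), the invariance is clear. If $(u,v)$ does not depend on the last bit, then $\beta_{j+1}=-\kappa$, while $\lambda$ and the other $\beta_i$ have the same values as on $T_j$.
\end{proof}

\subsection{The matroids}

Choose a rational $0<\eps\le\gamma/100$ so small that $\Lambda\eps\le\overline D$, that all second differences of $\fg$ are at most $-2\Lambda\eps$, and that
\begin{equation}\label{eq:gap}
\Lambda\,\nu({\rm gap}\le\Lambda\eps)<\gamma/20.
\end{equation}
Choose a rational $c$ with $\overline D+\eps\gamma/10<c<\overline D+\eps\gamma/5$. We write a subset of $T_j\times J$ as $A=(A_t\colon t\in T_j)$, and we let $\Theta_j(A)$ be the value of $\Theta_j$ at $u_t=U(A_t)$, $v_t=V(A_t)$. Put
\[
\psi_j(A)=\frac N2|A|+\frac{\sqrt N}2\Big(c\,2^j+\sum_t\fg(A_t)-\eps\Theta_j(A)\Big).
\]
If $\sqrt N$ is a large multiple of a suitable integer, then $\psi_j$ is nonnegative and integer-valued for all $j$. It is also submodular. For two elements with different strings $t$, this follows from Lemma~\ref{lem:theta}(b), as $U$ and $V$ are increasing. For two elements with the same $t$, it follows from Lemma~\ref{lem:theta}(a) and the choice of $\eps$.

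On the ground set $E_j=T_j\times J\times[N]$, define
\[
r_j(X)=\min\Big\{|X|,\ \min_A\big(\psi_j(A)+|X\setminus(A\times[N])|\big)\Big\}.
\]
The inner minimum is a nonnegative, integer-valued submodular function of $X$, with increments $0$ and $1$. So $r_j$ is the rank function of a matroid $M_j$.

Let $X'\subseteq E_{j+1}$ be the preimage of $X\subseteq E_j$ under deleting the last bit. The function of $A$ minimized in $r_{j+1}(X')$ is submodular and invariant under flipping that bit. The union of a minimizer and its image is thus an invariant minimizer. By Lemma~\ref{lem:theta}(c), we get $r_{j+1}(X')=2r_j(X)$. So the functions $\rho_{M_j}$ form a tower.

\begin{lem}\label{lem:osc}
If $N$ is large enough, then the number $\iota_j$ of independent sets of $M_j$ is such that $2^{-j}\log\iota_j$ does not converge.
\end{lem}

\begin{proof}
For $X\subseteq E_j$, define $z_t\in\R^J$ by $|X\cap(\{(t,e)\}\times[N])|=(N+\sqrt Nz_{t,e})/2$. Then $X$ is independent if and only if
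\begin{equation}\label{eq:indep}
\sum_t\big(z_t(A_t)-\fg(A_t)\big)+\eps\Theta_j(A)\le c\,2^j\qquad\text{for every }A.
\end{equation}
Put $\Sigma=\sum_tD(z_t)$ and $A^*=(A(z_t)\colon t\in T_j)$. Choose $X$ at random, with probability proportional to $e^{-\Sigma}$. The vectors $z_t$ are then independent with a common law $\nu_N$. The normalizing constant is $Z^{2^j}$ for some $Z$ not depending on $j$, and
\[
\iota_j=Z^{2^j}\,\Ex\big[e^\Sigma\,\one(X\text{ is independent})\big].
\]
By the central limit theorem, $\nu_N\to\nu$ weakly and $\Ex_{\nu_N}D\to\overline D$. We fix $N$ so large that \eqref{eq:a} and~\eqref{eq:gap} hold for $\nu_N$, that the covariance in Lemma~\ref{lem:gadget} is below $-0.99\gamma$ for $\nu_N$, and that
\[
\overline D-\eps\gamma/10<\Ex_{\nu_N}D<c-\eps\gamma/10.
\]

Suppose first that $j$ is a large power of two. At $A^*$ we have $\beta_j=\avg_t(u_tv_{t'}-u_tv_t)-\kappa$, so $\Ex(\beta_j-|\lambda|)>0.7\gamma$. Changing one $z_t$ changes $\beta_j-|\lambda|$ by at most $4\cdot2^{-j}$. By McDiarmid's inequality, $\beta_j-|\lambda|\ge\gamma/2$ except with probability at most $\exp(-\gamma^22^j/200)\le\exp(-\eps\gamma2^j/2)$. If $X$ is independent, then~\eqref{eq:indep} at $A^*$ gives $\Sigma\le c\,2^j$ in every case, and $\Sigma\le(c-\eps\gamma/2)2^j$ outside the exceptional event. Hence
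\[
\iota_j\le2Z^{2^j}\exp\big((c-\eps\gamma/2)2^j\big)\le2Z^{2^j}\exp\big((\overline D-3\eps\gamma/10)2^j\big).
\]

Suppose next that $j=2l-1$, where $l$ is a large power of two. At $A^*$, the variance in~\eqref{eq:levels} has expectation at most $2^{l-j}$. So with probability tending to $1$, no $\beta_i$ with $i\le l$ is positive. By~\eqref{eq:a} and the law of large numbers, $\Theta_j(A^*)<\gamma2^j/20$ with probability tending to $1$.

Each $t$ with $A_t\ne A^*_t$ lowers the sum in~\eqref{eq:indep} by at least ${\rm gap}(z_t)$, and raises $\eps\Theta_j$ by at most $\Lambda\eps$. So for every $A$, the left side of~\eqref{eq:indep} is at most
\[
\Sigma+\eps\Theta_j(A^*)+\Lambda\eps\,|\{t\colon{\rm gap}(z_t)\le\Lambda\eps\}|.
\]
By~\eqref{eq:gap} and the law of large numbers, with probability tending to $1$ this is less than $c\,2^j$, and also $\Sigma\ge(\overline D-\eps\gamma/10)2^j$. Hence
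\[
\iota_j\ge\tfrac12Z^{2^j}\exp\big((\overline D-\eps\gamma/10)2^j\big).
\]
The two bounds prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Put $n_j=|E_j|$, and let $q$ be a power of two. The ratio $r_j(E_j)/n_j$ does not depend on $j$. For $2^j\ge q$ and each integer $0\le l\le q\,r_j(E_j)/n_j$, let $M_j^l$ be the truncation of $M_j$ to rank $ln_j/q$. For fixed $l$, the normalized rank functions of these matroids again form a tower.

Every independent set of $M_j$ consists of a basis of some $M_j^l$ and fewer than $n_j/q$ further elements. Hence
\[
\max_lb(M_j^l)\le\iota_j\le(q+1)(eq)^{n_j/q}\max_lb(M_j^l).
\]
If $\frac1{n_j}\log b(M_j^l)$ converged for all $q$ and $l$, then so would $\frac1{n_j}\log\iota_j$, contradicting Lemma~\ref{lem:osc}. So one of the truncated sequences is as required. By Theorem~\ref{thm:count}, it is not left-convergent.
\end{proof}

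\end{document}
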